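\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PE}{\widetilde{\mathbb E}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\ind}[1]{\mathbf 1[#1]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Optimal Exponent in Size-Degree Bounds\\ for Sums-of-Squares Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $3$-CNF formulas on $n$ variables that have resolution refutations of width $w$, but whose sums-of-squares (SOS) refutations all contain $\binom nw^{1-o(1)}$ distinct monomials. This holds whenever $w\to\infty$ and $w=o(n)$. For fixed $w$ the lower bound is $n^{w-O(1)}$. Both bounds match the counting upper bound, including the leading constant in the exponent. Lauria and Nordstr\"om had proved $n^{\Omega(w)}$ for $w$ up to a small power of $n$. Our bounds allow twin variables and arbitrary degree and coefficients. They also hold for resolution, Sherali-Adams and polynomial calculus over the reals. The proof combines an SOS lower bound in which the squared polynomials need degree almost $w$ with an indexing gadget that almost preserves width.
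\end{abstract}

\section{Introduction}

A set of polynomial constraints on Boolean variables is unsatisfiable exactly when $-1$ can be written as a sum of squares plus terms that the constraints force to be nonnegative. Such an identity is a \emph{sums-of-squares (SOS) refutation} \cite{GV01}. Refutations of low degree are the solutions of a semidefinite program with a row for every monomial of low degree \cite{Las01,Par00}. Degree lower bounds, such as those of Grigoriev \cite{Gri01} and Schoenebeck \cite{Sch08} for parity constraints, show that this program can be large. They leave open whether a much smaller, well-chosen set of monomials would do.

Atserias, Lauria and Nordstr\"om \cite{ALN16} studied this question for resolution, polynomial calculus and Sherali-Adams. They found formulas refutable in resolution width $w$ that need size $n^{\Omega(w)}$ in all three systems. They pointed out that their bound is about $n^{w/4}$, whereas counting clauses gives an upper bound of about $n^w$. Lauria and Nordstr\"om \cite{LN15} then proved a lower bound $n^{\Omega(w)}$ for SOS. It holds for $4$-CNF formulas and $w\le n^\delta$, where both $\delta$ and the constant in the exponent are small.

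Two later results are closely related. Atserias and Hakoniemi \cite{AH19} showed that a bounded-width formula with an SOS refutation of size $S$ has one of degree $O(\sqrt{n\log S})$. This gives exponential size bounds when the degree is linear, but nothing when it is below $\sqrt n$. For resolution, de Rezende, Fleming, Janett, Nordstr\"om and Pang \cite{RFJNP24} showed that an indexing gadget of size $m$ turns a width lower bound $w$ into a size lower bound $((m+1)/2)^w$. However, the natural refutation of an indexed formula stores both a pointer and a value for each original variable, which doubles the width.

\subsection{Our Contribution}

We show that the counting bound has the right exponent at all sublinear widths. The size of an SOS refutation is here the number of distinct monomials needed to write it down, with the squares left unexpanded.

\begin{theorem}\label{thm:main}
In each of the following cases there is a $3$-CNF formula with at most $n$ variables and $n^2$ clauses that has a resolution refutation of width at most $w$ and requires SOS refutations of the stated size.
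\begin{enumerate}
\item For every fixed $w\ge107$ and all large $n$: size $\Omega\bigl((n/\log n)^{w-14}\bigr)$.
\item For every $\varepsilon>0$ and all $w_0\le w\le\delta n$, where $w_0$ and $\delta>0$ depend only on $\varepsilon$: size $\binom nw^{1-\varepsilon}$.
\end{enumerate}
The same size bounds hold for resolution, Sherali-Adams and polynomial calculus over $\mathbb R$. Twin variables are allowed throughout.
\end{theorem}

Width $w$ implies SOS degree at most $w+1$ in the sense of \cite{LN15}, and SOS size at most $2^{O(w)}(n/w)^w$; see Section~\ref{sec:prelim}. For $w=o(n)$ this is $\binom nw^{1+o(1)}$, so the theorem determines the worst-case exponent asymptotically. For $w>\delta n$, the formula for width $\lfloor\delta n\rfloor$ gives size $2^{\Omega(n)}$.

\subsection{Techniques}

As in \cite{LN15}, we prove a degree lower bound for a small instance, hide the instance in a larger formula, and recover it by a random restriction. With parity constraints and the usual indexing gadget this plan loses two factors of $2$ in the exponent. We remove both.

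\paragraph{(i) A base problem on which squaring saves nothing.}
A parity of $r$ variables is an equality between two parities of $r/2$ variables, so SOS can handle it by squaring a polynomial of degree $r/2$. Our base problem instead has three wings, each of which produces a vector of length $r$. Modulo a subspace, this vector lies in a sparse set whose Fourier coefficients are tiny. A central constraint prescribes an impossible sum for the three vectors. Resolution can follow a single wing while storing about $r$ values. SOS has to square polynomials of degree about $r$.

\paragraph{(ii) Pointers that need not be stored.}
We hide each value in an array whose other entries spell out a mask. The mask is determined by the pointers of the preceding arrays in a short list. Given those pointers, one literal that disagrees with the mask certifies both the next pointer and the next value. The width therefore barely grows.

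\paragraph{(iii) Random restrictions.}
A monomial that reads few entries of an array is unlikely to find the hidden value. One that reads many entries vanishes unless it has essentially guessed all the preceding pointers. Either way, each value that it sees costs a factor of almost $n/w$ in probability.

\medskip
The distinction between wide and narrow monomials in (iii) comes from \cite{AMO13,ALN16}. In (i), we partition characters into classes as in \cite{Gri01,Sch08}, and we truncate a Fourier expansion in the spirit of pseudo-calibration \cite{BHKKMP16}. We also use small-bias distributions \cite{NN93}, repeated resharing of a secret as in private circuits \cite{ISW03}, and clustering of approximate codewords as in \cite{ABN23}.

\subsection{Organization of This Paper}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:degree} treats the base problem. Section~\ref{sec:size} converts it into a CNF formula and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists what remains open.

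\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. Every Boolean variable $x$ has a twin $\bar x$ with value $1-x$, and a \emph{monomial} is a product of literals. For a clause $C$, let $S(C)$ be the sum of its literals and $M(C)$ the product of their negations. We let refutations use both encodings $S(C)\ge1$ and $M(C)=0$.

\begin{definition}[Sums-of-squares]
An \emph{SOS refutation} of a CNF formula $F$ is an identity
\begin{equation}\label{eq:sos}
-1=\sum_iP_i^2+\sum_{C\in F}\sum_iP_{C,i}^2\,(S(C)-1)+\sum_{C\in F}P_C\,M(C)
\end{equation}
that holds on all Boolean assignments, where the $P$'s are real polynomials. Its \emph{size} is the number of distinct monomials occurring in the $P$'s.
\end{definition}

The same monomials are counted with repetition in \cite{AH19}, and the products are multiplied out in \cite{LN15}. Both counts are at least ours.\footnote{Products must be counted before cancellation. Every nonnegative function on the cube is a square, so after cancellation every unsatisfiable $3$-CNF formula would have a refutation of linear size.} Sherali-Adams refutations are a special case of \eqref{eq:sos}, since a monomial equals its own square.

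A \emph{resolution refutation} derives the empty clause by weakening and by inferring $R=A\lor B$ from $A\lor x$ and $B\lor\bar x$. Its \emph{size} is the number of clauses and its \emph{width} is the length of the longest one. A resolution step gives the identity
\[
-M(R)=-M(A\lor x)-M(B\lor\bar x)+\bigl(M(A\lor x)-\bar xM(R)\bigr)^2+\bigl(M(B\lor\bar x)-xM(R)\bigr)^2 ,
\]
and weakening $C$ to $R$ gives $-M(R)=-M(C)+(M(C)-M(R))^2$. Substituting repeatedly yields the following standard simulation (cf.\ \cite{ALN16}).

\begin{lemma}\label{lem:sim}
A resolution refutation of size $S$ and width $w$ yields an SOS refutation of size at most $4S$. It has $O(S)$ summands, each involving at most $w+1$ variables.
\end{lemma}

There are at most $(6n/w)^w$ clauses of width at most $w$. So width $w$ implies SOS size $2^{O(w)}(n/w)^w$, even if we eliminate twins, multiply everything out and count with repetition.

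Our base problem is a constraint satisfaction problem (CSP) of the following kind.

\begin{definition}[Bundled CSP]
A \emph{bundled CSP} has variables $v$ with finite domains $D_v$, and constraints of the form $v'=\pi(v)$, where $v\ne v'$ and $\pi$ is a function. The variables are partitioned into ordered lists called \emph{bundles}. The CSP is \emph{$K$-bounded} if all domains and bundles have size at most $K$ and each variable occurs in at most $K$ constraints.
\end{definition}

For upper bounds we use a variant of the width game of \cite{AD08}. A position is an assignment to a prefix of each bundle, and initially all prefixes are empty. In one move, Prover either forgets the last assigned variable of a bundle or queries its next variable, to which an adversary gives a value in its domain. Prover wins when two assigned variables violate a constraint. The \emph{cost} of a position is the number of assigned variables plus the number of nonempty prefixes. The cost of a strategy is the largest cost of a position that it can reach.

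For lower bounds we use the following notion.

\begin{definition}[Pseudo-expectation]\label{def:pe}
Suppose that the variables of a bundled CSP are realized as functions on a finite set $\Omega$, possibly with values outside their domains, so that all constraints hold everywhere on $\Omega$. A real function on $\Omega$ is \emph{$d$-local} if it is a sum of functions that each depend on at most $d$ variables. A \emph{pseudo-expectation of level $d$} is a linear functional $\PE$ on $\mathbb R^\Omega$ such that
\begin{enumerate}
\item $\PE[1]=1$;
\item $\PE\bigl[f\cdot\ind{v\notin D_v}\bigr]=0$ for every variable $v$ and every $2d$-local $f$;
\item $\PE[f^2]\ge0$ for every $d$-local $f$.
\end{enumerate}
\end{definition}

\section{A Degree Lower Bound for Tripod Systems}\label{sec:degree}

The goal of this section is a CSP whose level almost equals its cost.

\begin{theorem}\label{thm:base}
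For every integer $\kappa\ge100$ there is a $K$ such that the following holds for all integers $\sigma\ge1$ and $r=\kappa\sigma$. There is a $K$-bounded bundled CSP with at most $Kr$ variables on which Prover wins at cost $r+\sigma+4$ and which has a pseudo-expectation of level $r-7\sigma$.
\end{theorem}

We fix the parameters
\[
\Delta=r-5\sigma,\quad d=r-7\sigma,\quad g=3\kappa^2,\quad H=8g\kappa,\quad L=200\kappa H,\quad B=3\kappa^2L,\quad q=2^B .
\]
Note that $\sigma\le0.01r$ and $\Delta\ge0.95r$. Let $\F=\F_q$, and let $\chi:\F\to\{\pm1\}$ be a nontrivial additive character. Write $|p|$ for the Hamming weight of $p\in\F^r$. Call $p$ \emph{small} if $|p|\le\sigma$ and \emph{large} if $|p|\ge\Delta$.

\subsection{The Construction and Its Upper Bound}

\begin{lemma}\label{lem:checks}
There are $u_1,\dots,u_k\in\F^r$ with $k\le r-\sigma$ and the following properties.
\begin{enumerate}
\item Each $u_j$ has weight at most $g$, and each coordinate is nonzero in at most $g$ of the $u_j$.
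\item A vector orthogonal to all but at most $\sigma$ of the $u_j$ is small or large.
\item Every nonzero vector in $\cS=\{u_1,\dots,u_k\}^\perp$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $2\kappa^2$ random permutations of $[r]$, and let $\Gamma_j$ be the set of images of $j$. For sets $I,J$ of size $\sigma$, the probability that $\Gamma_j\cap I=\emptyset$ for all $j\in J$ is at most $(1-1/\kappa)^{2\kappa^2\sigma}<4^{-r}$. So we can fix the permutations such that every set of size $\sigma$ is missed by fewer than $\sigma$ of the $\Gamma_j$.

For $j\le r-2\sigma$, choose $u_j$ uniformly among the vectors supported in $\Gamma_j$. If $|p|>\sigma$, then at least $r-3\sigma$ of the products $\ip p{u_j}$ are uniform and independent. The probability that at most $\sigma$ of them are nonzero is at most $2^rq^{-(r-4\sigma)}$. At most $2^rq^{r-5\sigma}$ vectors are not large, and $4^rq^{-\sigma}<1$. Hence some choice satisfies property 2.

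The small vectors orthogonal to all these $u_j$ form a subspace, by property 2 and $2\sigma<\Delta$. Its dimension is at most $\sigma$, because every subspace contains a vector whose weight is at least the dimension. Choose at most $\sigma$ coordinates that determine its elements, and append the corresponding unit vectors to the list. All three properties now hold.
\end{proof}

Let $\nu$ be the empirical distribution of $128B$ uniform samples from $\F$. By Hoeffding's inequality and $2q\exp(-B)<1$, we can fix the samples so that
\begin{equation}\label{eq:bias}
\bigl|\E_{c\sim\nu}\,\chi(ac)\bigr|\le1/8\qquad\text{for all }a\in\F\setminus\{0\}.
\end{equation}
The support $\cA$ of $\nu$ satisfies $|\cA|\le128B<2^\kappa$.

A \emph{wing} is a process on $r$ \emph{wires} that starts from $0\in\F^r$. Step $t$ adds $c_tu(t)$, where $u(t)$ is a fixed vector and $c_t$ is the \emph{input} of the step. The steps form $L$ \emph{rounds}. Each round consists of
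\begin{itemize}
\item $k$ \emph{mixing steps}, with vectors $u_1,\dots,u_k$ and inputs in $\F$, followed by
\item $r$ \emph{noise steps}, with the $r$ unit vectors and inputs in $\cA$.
\end{itemize}
At most $q^{r-\sigma}|\cA|^{3Lr}<q^r$ vectors are sums of three possible outputs of a wing. Fix $b\in\F^r$ that is not such a sum.

\begin{definition}[Tripod system]
Take three wings with separate inputs, and divide $[r]$ into $\sigma$ \emph{bands} of $\kappa$ wires. The variables and constraints are as follows.
\begin{itemize}
\item Every input is a variable, with domain $\F$ or $\cA$ as above.
\item Every wire of every wing starts with a \emph{state} variable with domain $\{0\}$.
\item For each step $t$ and each wire $i$ whose band meets the support of $u(t)$, there are a \emph{gate} and a new state with domain $\F$. The value of the gate is a pair $(\alpha,\alpha')\in\F^2$. The previous state on the wire must equal $\alpha$, and the new state must equal $\alpha'$. If $u(t)_i\ne0$, we require $c_t=(\alpha+\alpha')/u(t)_i$. Otherwise the domain of the gate is restricted to $\alpha=\alpha'$.
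\item For each $i\in[r]$ there is a \emph{hub} with domain $\{(\alpha_1,\alpha_2,\alpha_3):\alpha_1+\alpha_2+\alpha_3=b_i\}$. The last state on wire $i$ of wing $j$ must equal $\alpha_j$.
\end{itemize}
Each input is a bundle by itself. Within a band, the hubs form a bundle and so do the gates of each step, both in increasing order of wires. The initial states of each wing form a bundle and so do the states of each step, both in decreasing order of wires.
\end{definition}

The system is $q^2$-bounded and has $N\le4r+6Lr(1+2g\kappa)\le L^2r$ variables. We can therefore take $K=q^2$ in Theorem~\ref{thm:base}.

\begin{proposition}\label{prop:prover}
Prover wins on the tripod system at cost $r+\sigma+4$.
\end{proposition}

\begin{proof}
Neighbouring bundles in a band have opposite orders. Prover can thus exchange a fully assigned bundle for its neighbour: she repeatedly queries the next variable of the new bundle and forgets the last variable of the old one, which is on the same wire. This raises the cost temporarily by at most $2$, and she wins if a constraint between the two bundles fails.

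She first queries all hubs, at cost $r+\sigma$. By the choice of $b$, they claim an impossible output for some wing. She exchanges the hubs for the last states of that wing.

Suppose that her states describe a vector $x$ that cannot be reached in $t\ge1$ steps. She queries $c_t$, at extra cost $2$. In each band affected by step $t$ she exchanges the states for the gates, and then the gates for the preceding states. She then forgets $c_t$. Unless she has won, she now holds $x-c_tu(t)$, which cannot be reached in $t-1$ steps. The initial states can only describe the zero vector, so she must win at some point.
\end{proof}

\subsection{The Pseudo-Expectation}

Let $\Omega$ be the set of all assignments of elements of $\F$ to the inputs. Running the wings realizes every variable as a tuple of linear forms on $\Omega$, and all constraints hold. Only noise inputs and hubs can leave their domains. Let $Y_i$ be the sum of the three outputs on wire $i$, and write $\lambda Y=\sum_i\lambda_iY_i$ for $\lambda\in\F^r$. For a set $U$ of variables, let $\cL(U)$ be the span of $Y_1,\dots,Y_r$ and the forms of the variables in $U$.

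A linear form $\ell$ is \emph{pure} if all mixing inputs have coefficient zero in it. Its \emph{profile} $p_\tau(\ell)\in\F^r$ lists the coefficients of the noise inputs of round $\tau$. For a set $I$ of rounds put
\[
\|\ell\|_I=\frac1{r|I|}\sum_{\tau\in I}|p_\tau(\ell)| .
\]
We omit $I$ when it consists of all $3L$ rounds. The form $\lambda Y$ has profile $\lambda$ in every round, and it is pure exactly when $\lambda\in\cS$.

View the rounds as the nodes of a tree with three legs. The last round of each wing is joined to a central node that holds the hubs, and the initial states belong to the first rounds. Let $[\tau,\tau']$ be the set of variables on the path from $\tau$ to $\tau'$, including both ends. A round $\tau$ is \emph{light} for $U$ if $|U\cap\tau|\le\sigma/(2g)$. If $|U|\le4r$, then all but at most $H$ rounds are light.

\begin{lemma}\label{lem:profile}
Let $\ell\in\cL(U)$ be pure, and write $p_\tau=p_\tau(\ell)$.
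\begin{enumerate}
\item $|p_\tau+p_{\tau'}|\le|U\cap[\tau,\tau']|$ for all rounds $\tau,\tau'$.
\item $\ip{p_\tau}{u_j}=0$ for all $j$ outside a set of size at most $g|U\cap\tau|$ that depends only on $U$ and $\tau$.
\item If $\tau$ and $\tau'$ are light for $U$, then each of $p_\tau$ and $p_\tau+p_{\tau'}$ is small or large.
\end{enumerate}
\end{lemma}

\begin{proof}
Every variable other than a mixing input belongs to one wire $i\in[r]$. The forms of states, gates and hubs are prefix sums $\sum_{t'\le t}c_{t'}u(t')_i$. Write $\ell$ as $\lambda Y$ plus a combination of the prefix sums and inputs given by $U$. For $c_t\notin U$, the coefficient of $c_t$ in $\ell$ is $\ip{\varphi_t}{u(t)}$, where $\varphi_{t,i}$ is $\lambda_i$ plus the coefficients of the prefix sums on wire $i$ that include step $t$.

If $U\cap[\tau,\tau']$ has no variable of wire $i$, then $\varphi_{t,i}$ is the same for all steps $t$ of $\tau$ and $\tau'$. (For rounds in different wings it equals $\lambda_i$.) This common value is the $i$th coordinate of both $p_\tau$ and $p_{\tau'}$, which proves part 1.

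Now take $\tau'=\tau$ and a mixing step $t$ in $\tau$. We get $\ip{p_\tau}{u(t)}=\ip{\varphi_t}{u(t)}=0$, unless $c_t\in U$ or the support of $u(t)$ contains the wire of a variable in $U\cap\tau$. Each variable excludes at most $g$ steps, which proves part 2. Part 3 follows from part 2 and Lemma~\ref{lem:checks}.
\end{proof}

In particular, for light rounds $\tau,\tau'$,
\begin{equation}\label{eq:jump}
|p_\tau+p_{\tau'}|>\sigma\quad\Longrightarrow\quad|U\cap[\tau,\tau']|\ge\Delta .
\end{equation}

\begin{lemma}\label{lem:gap}
Let $\ell\in\cL(U)$ be pure, where $|U|<2\Delta$. Then one of the following holds.
\begin{enumerate}
\item In two of the wings all light rounds have small profiles, and $\|\ell\|<0.35$.
\item In two of the wings all light rounds have large profiles, and $\|\ell\|>0.6$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:jump}, a wing with light rounds of both kinds contains at least $\Delta$ variables of $U$. Fewer than $\Delta$ then lie elsewhere, so all light rounds of the other two wings are of one kind. If no wing has both kinds, then two of the three wings are of the same kind. Accordingly, $\|\ell\|\le(1.02L+H)/(3L)$ or $\|\ell\|\ge0.95(2L-H)/(3L)$.
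\end{proof}

Let $\mu$ be the product distribution on $\Omega$ in which mixing inputs are uniform and noise inputs follow $\nu$. The characters $\chi(\ell)$ form a basis of $\mathbb R^\Omega$, and we define
\begin{equation}\label{eq:pe}
\PE[\chi(\ell)]=\sum_{\lambda\in\F^r:\ \|\ell+\lambda Y\|<1/2}\chi(\ip\lambda b)\;\E_\mu[\chi(\ell+\lambda Y)] .
\end{equation}
A term vanishes unless $\ell+\lambda Y$ is pure. We say that $\lambda$ \emph{contributes} to $\ell$ if $\ell+\lambda Y$ is pure and $\|\ell+\lambda Y\|<1/2$. Reindexing the sum shows that
\begin{equation}\label{eq:shift}
\PE\bigl[f\cdot\chi(\lambda Y+\ip\lambda b)\bigr]=\PE[f]\qquad\text{for all $f$ and $\lambda$.}
\end{equation}
Note also that a function of the variables in $U$ is a linear combination of characters $\chi(\ell)$ with $\ell\in\cL(U)$.

\begin{lemma}\label{lem:axioms}
The functional $\PE$ satisfies conditions 1 and 2 of Definition~\ref{def:pe}.
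\end{lemma}

\begin{proof}
Nonzero vectors in $\cS$ are large, so only $\lambda=0$ contributes to the zero form. Thus $\PE[1]=1$. Averaging \eqref{eq:shift} over the multiples of the $i$th unit vector gives $\PE[f\cdot\ind{Y_i=b_i}]=\PE[f]$. This is condition 2 for hubs.

Let $c$ be a noise input, and let $\ell\in\cL(U)$ with $|U|\le2d$. Adding a multiple of $c$ to a form does not affect purity and changes $\|\cdot\|$ by at most $1/(3Lr)$. By Lemma~\ref{lem:gap} for $U\cup\{c\}$, the same vectors $\lambda$ contribute to $\ell+ac$ for all $a\in\F$. Expanding $\ind{c\notin\cA}$ in the characters $\chi(ac)$, we see that $\PE[\chi(\ell)\ind{c\notin\cA}]$ is a signed sum of terms $\E_\mu[\chi(\ell+\lambda Y)\ind{c\notin\cA}]$. All of them are zero.
\end{proof}

\begin{lemma}\label{lem:psd}
$\PE[f^2]\ge0$ for every $d$-local $f$.
\end{lemma}

\begin{proof}
We split $f$ into parts on which $\PE$ agrees with $\E_\mu$. We then show that there are few parts and that they are nearly orthogonal.

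Call a form $\ell$ \emph{local} if $\ell\in\cL(U_\ell)$ for some set $U_\ell$ of $d$ variables. Use the same set for all the forms $\ell+\lambda Y$. Expand $f$ in characters of local forms. By \eqref{eq:shift}, we may \emph{shift} any term, replacing $\chi(\ell)$ by $\chi(\ip\lambda b)\chi(\ell+\lambda Y)$, without changing $\PE[f^2]$.

The relation ``$\ell+\ell'+\lambda Y$ is pure for some $\lambda$'' is an equivalence, and $\PE[\chi(\ell+\ell')]=0$ for inequivalent forms. So it suffices to treat one class. After shifting, we may assume that all forms of $f$ lie in
\[
\cK=\{\ell\text{ local}:\ell+\ell_0\text{ is pure}\}
\]
for a fixed local form $\ell_0$. The set $\cK$ is closed under adding $\lambda Y$ for $\lambda\in\cS$. Only such $\lambda$ can contribute to a sum of two members of $\cK$.

\emph{Step 1: comparing forms in each wing.}
Divide the last $L/2$ rounds of wing $j$ into $\kappa$ intervals of $100H$ rounds. One of them, say $W_j$, contains at most $\sigma$ variables of $U_{\ell_0}$. Let $\ell,\ell'\in\cK$, and consider the rounds of $W_j$ that are light for $U_\ell\cup U_{\ell'}\cup U_{\ell_0}$. Since $d+\sigma<\Delta$, \eqref{eq:jump} shows that the profiles of $\ell+\ell_0$ in these rounds are within distance $\sigma$ of each other. The same holds for $\ell'+\ell_0$. The profiles of $\ell+\ell'$ in these rounds are therefore within distance $2\sigma$, so they are all small or all large. Correspondingly,
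\[
\|\ell+\ell'\|_{W_j}\le0.02\qquad\text{or}\qquad\|\ell+\ell'\|_{W_j}\ge0.94 .
\]
Write $\ell\approx_j\ell'$ in the first case. By the triangle inequality, this is an equivalence relation on $\cK$. Lemma~\ref{lem:gap} gives, for $\lambda\in\cS$,
\begin{equation}\label{eq:majority}
\lambda\text{ contributes to }\ell+\ell'\iff\ell\approx_j\ell'+\lambda Y\text{ for at least two }j .
\end{equation}
At most one $\lambda$ contributes. Indeed, two such vectors would share an index $j$, so their difference would be a vector in $\cS$ of weight at most $0.04r$.

Put $\ell$ and $\ell'$ in the same \emph{group} if some $\lambda\in\cS$ satisfies $\ell\approx_j\ell'+\lambda Y$ for all three $j$. This is again an equivalence. Shift the terms of $f$ so that any two of its forms in the same group satisfy $\ell\approx_j\ell'$ for all $j$. We get $f=\sum_Gf_G$, where $G$ denotes the set of forms of $f$ in one group. By \eqref{eq:majority},
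\begin{equation}\label{eq:diag}
\PE[f_G^2]=\E_\mu[f_G^2]=:\|f_G\|_2^2 .
\end{equation}

\emph{Step 2: there are at most $2^T$ groups, where $T=Lr/2$.}
Fix a set $U$ of $d$ variables and a round $\tau$ with $|U\cap\tau|\le r/L$. This round is light for $U$. Apply Lemma~\ref{lem:profile}(2) to differences of forms in $\cK\cap\cL(U)$. It shows that the syndrome $(\ip{p_\tau(\ell)}{u_j})_{j\le k}$ takes at most $q^{gr/L}=2^{9\kappa^4r}\le2^{T/2}$ values on this set.

If two such forms $\ell,\ell'$ have the same syndrome, then $\lambda=p_\tau(\ell+\ell')$ lies in $\cS$. The pure form $\ell+\ell'+\lambda Y$ has profile zero in $\tau$. By \eqref{eq:jump}, it has a small profile in every round that is light for $U$. Hence $\ell$ and $\ell'$ are in the same group. Finally, there are at most $\binom{L^2r}r\le(3L^2)^r\le2^{T/2}$ choices of $U$.

\emph{Step 3: different groups are nearly orthogonal.}
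We claim that for $G\ne G'$,
\begin{equation}\label{eq:cross}
\bigl|\PE[f_Gf_{G'}]\bigr|\le2^{-T}\|f_G\|_2\|f_{G'}\|_2 .
\end{equation}
The right side of \eqref{eq:majority} does not depend on the choice of $\ell\in G$ and $\ell'\in G'$. So either $\PE[f_Gf_{G'}]=0$, or a single $\lambda$ contributes for all pairs and
\[
\PE[f_Gf_{G'}]=\pm\E_\mu[f_Gf_{G'}\chi(\lambda Y)] .
\]
In the latter case $\ell\approx_j\ell'+\lambda Y$ holds for exactly two $j$, say $j=2,3$. Let $O$ consist of the first $L/2$ rounds of wing 1. These rounds contain $T$ noise inputs.

Take $\ell\in G$ and $\ell'\in G'$, and put $\psi=\ell+\ell'+\lambda Y$ and $U=U_\ell\cup U_{\ell'}$. Let $\tau\in O$, $\tau_1\in W_1$ and $\tau_2\in W_2$ be light for $U\cup U_{\ell_0}$. By Step 1, $p_{\tau_1}(\psi)$ is large and $p_{\tau_2}(\psi)$ is small. Hence $|U\cap[\tau_1,\tau_2]|\ge\Delta$. The paths $[\tau,\tau_1]$ and $[\tau_1,\tau_2]$ share only the light round $\tau_1$, so $|U\cap[\tau,\tau_1]|\le2d-\Delta+\sigma<\Delta$. By \eqref{eq:jump},
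\begin{equation}\label{eq:flat}
|p_\tau(\psi)+p_{\tau_1}(\psi)|\le\sigma .
\end{equation}

Now fix $\ell_1\in G$ and $\ell_1'\in G'$, and put $\psi_1=\ell_1+\ell_1'+\lambda Y$. From \eqref{eq:flat} we get $\|\psi_1\|_O\ge0.9$. For $\ell\in G$, apply \eqref{eq:flat} to the pairs $(\ell,\ell_1')$ and $(\ell_1,\ell_1')$, using rounds that are light for $U_\ell\cup U_{\ell_1}\cup U_{\ell_1'}\cup U_{\ell_0}$. It follows that $p_\tau(\ell+\ell_1)$ is within $2\sigma$ of $p_{\tau_1}(\ell+\ell_1)$, which is small. Thus $\|\ell+\ell_1\|_O\le0.04$. In the same way, $\|\ell'+\ell_1'\|_O\le0.04$ for all $\ell'\in G'$.

Put $Q=\chi(\ell_1)f_G$ and $Q'=\chi(\ell_1')f_{G'}$. We have to bound $\E_\mu[QQ'\chi(\psi_1)]$. Fix all inputs except the $T$ noise inputs of $O$. Then $Q$ is a sum of functions of at most $0.04T$ inputs each. Its orthogonal (Efron--Stein) decomposition under $\nu^T$ is $Q=\sum_AQ_A$, where $Q_A$ depends only on the inputs in $A$ and $|A|\le0.04T$. The same holds for $Q'$. For any $A,A'$, at least $0.8T$ inputs outside $A\cup A'$ have a nonzero coefficient in $\psi_1$. Integrating them out with \eqref{eq:bias} gives
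\[
\bigl|\E[Q_AQ'_{A'}\chi(\psi_1)]\bigr|\le8^{-0.8T}\|Q_A\|_2\|Q'_{A'}\|_2 .
\]
Since $\sum_A\|Q_A\|_2\le2^{T/2}\|Q\|_2$, the sum over all $A,A'$ is at most $2^{-T}\|Q\|_2\|Q'\|_2$. Averaging over the fixed inputs and applying Cauchy--Schwarz proves \eqref{eq:cross}.

Combining \eqref{eq:diag}, \eqref{eq:cross} and Step 2, we obtain
\[
\PE[f^2]\ge\sum_G\|f_G\|_2^2-2^{-T}\Bigl(\sum_G\|f_G\|_2\Bigr)^2\ge0 .\qedhere
\]
\end{proof}

Theorem~\ref{thm:base} follows from Proposition~\ref{prop:prover} and Lemmas~\ref{lem:axioms} and~\ref{lem:psd}.

\section{Size Lower Bounds from Masked Indexing}\label{sec:size}

In this section $\Phi$ is any $K$-bounded bundled CSP with $N$ variables. We fix an integer $m\ge2$ and put $h=\lceil2\log(2m)\rceil$.

\subsection{Masked Indexing of Bundled Systems}

Given tables $R_0,\dots,R_{K-1}:\Z_m\to\{0,1\}^{\Z_m}$, the \emph{mask} of a tuple $(a_0,\dots,a_{j-1})\in\Z_m^j$ is the word $R_0(a_0)\oplus\dots\oplus R_{j-1}(a_{j-1})$. The empty tuple has mask zero. A \emph{pattern} prescribes bits at $3Kh$ distinct positions. A word \emph{matches} the pattern if some cyclic shift of the word or of its complement has these bits.

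\begin{lemma}\label{lem:tables}
There are tables such that, for every $j\in[K]$ and every pattern, at most $h^j$ tuples in $\Z_m^j$ have a matching mask.
\end{lemma}

\begin{proof}
Choose the tables uniformly at random. Any set of more than $h^j$ tuples contains $h$ tuples that are pairwise different in one common coordinate. The masks of such tuples are uniform and independent. Take a union bound over $j$, the pattern, and the $h$ tuples with their shifts and complementations. Since $2m\le2^{h/2}$, the failure probability is at most
\[
K(2m)^{3Kh}(2m^{K+1})^h\,2^{-3Kh^2}\le K2^{-Kh^2/2}<1 .\qedhere
\]
\end{proof}

Fix such tables. In front of every bundle $(v_1,v_2,\dots)$ we place a new symbol $v_0$, its \emph{key}. Below, $a,a',\delta$ range over $\Z_m$ and $\beta,\beta'$ over $\{0,1\}$. An expression such as $(x\ne\beta)$ denotes a literal. The variable $z_{v,a}$ is bit $a$ of the mask of $v$. The variable $y_{v,a,\beta}$ says that the pointer of $v$ is $a$ and that the mask has bit $\beta$ there. The value $\alpha$ of $v$ is marked by a bit $x_{v,a,\alpha}$ that differs from the mask.

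\begin{definition}[Masked indexing]
The formula $\Phi[m]$ contains the following clauses. For every key or variable $v$, and for every bundle,
\begin{align}
&\textstyle\bigvee_{a,\beta}y_{v,a,\beta},\label{c:pointer}\\
&y_{v,a,\beta}\to(z_{v,a}=\beta),\label{c:polarity}\\
&z_{v_0,a}=0,\qquad y_{v_j,a',\beta'}\to\bigl(z_{v_{j+1},a}=z_{v_j,a}\oplus R_j(a')_a\bigr).\label{c:mask}
\end{align}
For every variable $v$ with $D_v=\{\alpha_1,\dots,\alpha_D\}$ and every $i\in[D]$,
\begin{align}
&(z_{v,a}=\beta)\land(x_{v,a,\alpha_i}\ne\beta)\to y_{v,a,\beta},\label{c:recover}\\
&y_{v,a,\beta}\to t_{v,a,\beta,0},\qquad t_{v,a,\beta,i-1}\to(x_{v,a,\alpha_i}\ne\beta)\lor t_{v,a,\beta,i},\qquad y_{v,a,\beta}\to\bar t_{v,a,\beta,D}.\label{c:value}
\end{align}
For every constraint $e$ of the form $v'=\pi(v)$, and all $\alpha\in D_v$ and $\alpha'\in D_{v'}$,
\begin{align}
&y_{v,a,\beta}\land y_{v',a',\beta'}\to s_{e,a'-a,\beta'},\label{c:shift}\\
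&s_{e,\delta,\beta'}\land(x_{v',a+\delta,\alpha'}\ne\beta')\to x_{e,a,\alpha'},\label{c:copy}\\
&y_{v,a,\beta}\land(x_{v,a,\alpha}\ne\beta)\to\bar x_{e,a,\alpha'}\qquad\text{if }\alpha'\ne\pi(\alpha).\label{c:conflict}
\end{align}
The long clause \eqref{c:pointer} is split in the usual way into a chain of $3$-clauses with extension variables.
\end{definition}

Thus $\Phi[m]$ is a $3$-CNF formula with $O_K(Nm)$ variables and $O_K(Nm^2)$ clauses.

\begin{proposition}\label{prop:width}
If Prover wins on $\Phi$ at cost $k$, then $\Phi[m]$ has a resolution refutation of width at most $k+2$.
\end{proposition}

\begin{proof}
A \emph{record} of a position is a conjunction $\Gamma$ formed as follows. For each nonempty prefix $v_1=\alpha_1,\dots,v_j=\alpha_j$, choose any $a_0,\dots,a_j\in\Z_m$. Include $y_{v_0,a_0,0}$ and the literals $(x_{v_i,a_i,\alpha_i}\ne\beta_i)$ for $i\in[j]$, where $\beta_i$ is bit $a_i$ of the mask of $(a_0,\dots,a_{i-1})$. The length of $\Gamma$ is the cost of the position.

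Starting from $\Gamma$, unit propagation on \eqref{c:mask} and \eqref{c:recover} yields the mask bits of $v_1$, then $y_{v_1,a_1,\beta_1}$, then the mask bits of $v_2$, and so on. It reaches $y_{v_j,a_j,\beta_j}$ and, if $v_{j+1}$ exists, its mask bits. In a $3$-CNF formula, each propagated literal $\xi$ gives a derivation of $\neg\Gamma\lor\xi$ in width $|\Gamma|+2$. Likewise, a conflict gives a derivation of $\neg\Gamma$.

We derive $\neg\Gamma$ for all records of all positions in the strategy, by backward induction. In a winning position, propagation continues through \eqref{c:shift} and \eqref{c:copy} and falsifies \eqref{c:conflict}. Forgetting a variable corresponds to weakening.

Suppose that Prover queries $v=v_{j+1}$. Let $\Gamma'=\Gamma$ if $j\ge1$, and let $\Gamma'=\Gamma\land y_{v_0,a_0,0}$ for an arbitrary $a_0$ if $j=0$. Then $|\Gamma'|\le k-1$. Fix $a$, and let $\beta$ be the value of $z_{v,a}$ propagated from $\Gamma'$. By induction we have $\neg\Gamma'\lor(x_{v,a,\alpha}=\beta)$ for all $\alpha\in D_v$. Resolving along \eqref{c:value} gives $\neg\Gamma'\lor\bar y_{v,a,\beta}$ in width $|\Gamma'|+3$. The clause $\neg\Gamma'\lor\bar y_{v,a,1-\beta}$ follows from \eqref{c:polarity}. Resolving along \eqref{c:pointer} now gives $\neg\Gamma'$. If $j=0$, we remove the key literal in the same way, using \eqref{c:pointer}--\eqref{c:mask} for $v_0$.

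The initial position has the empty record, so we have derived the empty clause.
\end{proof}

\subsection{Random Restrictions and Size Lower Bounds}

Suppose that $\Phi$ has a pseudo-expectation of level $d$ on $\Omega$, where $1\le d\le N$. Our restrictions replace each Boolean variable by a $0/1$-valued function on $\Omega$, usually a constant.

\begin{definition}[Random restriction]
Choose independent uniform pointers $a_v\in\Z_m$ for all keys and variables. Let $\omega_v$ be the mask of the tuple of pointers that precede $v$ in its bundle, and let $\beta_v=\omega_v(a_v)$. The restriction $\rho$ acts as follows.
\begin{enumerate}
\item Set $z_{v,a}=\omega_v(a)$. Set $y_{v,a,\beta}=1$ exactly when $(a,\beta)=(a_v,\beta_v)$. Set the extension variables of \eqref{c:pointer} so that its chain is satisfied.
\item For $a\ne a_v$, set all $x_{v,a,\alpha}$ and all $t_{v,a,\beta,i}$ to $\omega_v(a)$.
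\item Set $x_{v,a_v,\alpha}=\beta_v\oplus\ind{v=\alpha}$, \ $t_{v,a_v,\beta_v,i}=\ind{v\notin\{\alpha_1,\dots,\alpha_i\}}$ and $t_{v,a_v,1-\beta_v,i}=0$.
\item For a constraint $e$ of the form $v'=\pi(v)$, let $\delta_e=a_{v'}-a_v$. Set $s_{e,\delta,\beta'}=1$ exactly when $(\delta,\beta')=(\delta_e,\beta_{v'})$. Set $x_{e,a,\alpha'}=\rho(x_{v',a+\delta_e,\alpha'})\oplus\beta_{v'}$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs:clauses}
For every clause of $\Phi[m]$ there is a variable $v$ such that all its restricted literals are functions of $v$, and the restricted clause is true wherever $v\in D_v$.
\end{observation}

\begin{proof}
Clauses \eqref{c:pointer}--\eqref{c:recover} and \eqref{c:shift} are satisfied by constants. In \eqref{c:value} with $(a,\beta)\ne(a_v,\beta_v)$, the variable $y_{v,a,\beta}$ is $0$ and all $t_{v,a,\beta,i}$ are equal. For $(a_v,\beta_v)$ only the last clause can fail, and it does so exactly where $v\notin D_v$. Clause \eqref{c:copy} holds by item 4. Clause \eqref{c:conflict} holds because $\rho(x_{e,a_v,\alpha'})=\ind{v'=\alpha'}$ and $v'=\pi(v)$ on $\Omega$. This identity also makes every function of $v'$ a function of $v$.
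\end{proof}

\begin{lemma}\label{lem:restriction}
Let $\theta=6K(K+1)h/m$. For every monomial $M$, the probability that $\rho(M)$ is not $(d-1)$-local is at most $\binom Nd\theta^d$.
\end{lemma}

\begin{proof}
We may assume $\theta\le1$. The \emph{array of a variable $v$} has the Boolean variables $x_{v,a,\alpha}$ and $t_{v,a,\beta,i}$ at position $a$. We say that it is both \emph{indexed} and \emph{masked} by $v$. The \emph{array of a constraint $e$} of the form $v'=\pi(v)$ has the variables $x_{e,a,\alpha'}$ at position $a$. It is indexed by $v$ and masked by $v'$.

Outside the arrays, $\rho$ assigns constants. Within an array, only the position given by the pointer of the indexing variable can be nonconstant. The entries there are functions of the indexing variable, and also functions of the masking variable. All other positions follow the mask of the masking variable, possibly shifted and complemented.

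Call an array \emph{wide} if $M$ mentions at least $6Kh$ of its positions, and \emph{narrow} otherwise. Say that $M$ \emph{sees} $v$ if $v$ masks a wide array, or if $v$ indexes a narrow array in which $M$ mentions position $a_v$. Then $\rho(M)$ is a function of the variables that $M$ sees. It suffices to show, for a fixed set $U$ of $d$ variables, that
\[
\Pr[\rho(M)\ne0\text{ and $M$ sees all of }U]\le\theta^d .
\]

Consider one bundle. Let $v_j$ be its last member in $U$ that masks a wide array, with $j=0$ if there is none. If $j\ge1$, choose literals of $M$ at $6Kh$ distinct positions of such an array. The values that make them true form two patterns on disjoint sets of positions. One of these avoids the nonconstant position. So $\rho(M)\ne0$ implies that $\omega_{v_j}$ matches one of two fixed patterns. This is a condition on the pointers of $v_0,\dots,v_{j-1}$. By Lemma~\ref{lem:tables}, it has probability at most $2(h/m)^j\le\theta^j$.

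A member $v_i$ of $U$ with $i>j$ indexes at most $K+1$ arrays. It is seen only if its pointer lies in a fixed set of at most $6K(K+1)h$ positions, which has probability at most $\theta$.

Over all bundles, these conditions concern disjoint sets of pointers, so they are independent. Together they supply at least one factor $\theta$ for each member of $U$.
\end{proof}

\begin{theorem}\label{thm:lift}
If $\Phi$ has a pseudo-expectation of level $d$, then every refutation of $\Phi[m]$ in SOS, or in polynomial calculus over $\mathbb R$, has at least $\theta^{-d}/\binom Nd$ distinct monomials.
\end{theorem}

\begin{proof}
Suppose that a refutation has fewer. By Lemma~\ref{lem:restriction}, some $\rho$ makes all of them $(d-1)$-local.

For SOS, apply $\rho$ and then $\PE$ to \eqref{eq:sos}. The left side becomes $-1$, and $\PE[\rho(P_i)^2]\ge0$. Take a clause $C$ and the variable $v$ given by Observation~\ref{obs:clauses}. The function $\rho(M(C))$ vanishes where $v\in D_v$, so $\PE[\rho(P_CM(C))]=0$. Write $\rho(S(C)-1)=\eta^+-\eta^-$ as the difference of its positive and negative parts. Both are functions of $v$, and $\eta^-$ vanishes where $v\in D_v$. Hence
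\[
\PE\bigl[\rho(P_{C,i})^2(\eta^+-\eta^-)\bigr]=\PE\Bigl[\bigl(\rho(P_{C,i})\sqrt{\eta^+}\bigr)^2\Bigr]\ge0 ,
\]
because the squared function is $d$-local. The right side of \eqref{eq:sos} is thus nonnegative, a contradiction.

Polynomial calculus derives $1$ from the Boolean axioms and the $M(C)$ by linear combinations and multiplication by literals. Following the idea of Berkholz \cite{Ber18}, we show that $\PE[\rho(P)^2]=0$ for every line $P$. This holds for the axioms. Linear combinations preserve it, since the null vectors of a positive semidefinite form are a subspace. Multiplication preserves it, since $P^2=(xP)^2+(P-xP)^2$ on Boolean assignments. The last line contradicts $\PE[1]=1$.
\end{proof}

\subsection{Statement of Main Result}

Combining the two constructions gives the general form of our result.

\begin{theorem}\label{thm:formal}
For every integer $\kappa\ge100$ there is a constant $C\ge1$ such that the following holds for all integers $\sigma\ge1$ and $m\ge2$. There is a $3$-CNF formula with at most $C\sigma m$ variables and $C\sigma m^2$ clauses such that:
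\begin{enumerate}
\item It has a resolution refutation of width at most $(\kappa+1)\sigma+6$.
\item Every refutation of it in SOS, Sherali-Adams, resolution or polynomial calculus over $\mathbb R$ has size at least $\bigl(m/(C\log m)\bigr)^{(\kappa-7)\sigma}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Phi[m]$ for the CSP $\Phi$ of Theorem~\ref{thm:base}. Proposition~\ref{prop:width} gives the width. Apply Theorem~\ref{thm:lift} with $d=(\kappa-7)\sigma\ge r/2$. We have $\binom Nd\le(3N/d)^d\le(6K)^d$ and $\theta=O_K(\log m/m)$, which gives the size bound. Sherali-Adams is a special case of SOS. For resolution, the factor $4$ in Lemma~\ref{lem:sim} is absorbed into $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases we apply Theorem~\ref{thm:formal} with $m=\lfloor n/(C\sigma)\rfloor$. The formula then has at most $n$ variables and $n^2$ clauses. For the first case take $\sigma=1$ and $\kappa=w-7$.

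For the second case we may assume $\varepsilon<1$. Take $\kappa=\lceil100/\varepsilon\rceil$ and $\sigma=\lfloor(w-6)/(\kappa+1)\rfloor$. If $w_0$ is large enough, then $(\kappa-7)\sigma\ge(1-\varepsilon/2)w$. Also $m=\Theta_\varepsilon(n/w)$, so $m/(C\log m)\ge(3n/w)^{1-\varepsilon/2}$ if $\delta$ is small enough. The size is therefore at least $(3n/w)^{(1-\varepsilon)w}\ge\binom nw^{1-\varepsilon}$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

For formulas of resolution width $w=o(n)$, no choice of monomials saves a constant fraction of the exponent in the worst case. Some finer questions remain open. For fixed $w$ we lose an additive constant in the exponent, and we do not know whether size $\Omega(n^w)$ can be forced. For $w$ linear in $n$ the exponent is determined only up to a constant factor, which tends to $1$ as $w/n\to0$. Our formulas can have quadratically many clauses, so the bounds are optimal in terms of the number of variables rather than the length of the formula.

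Finally, an arbitrary SOS refutation that squares polynomials of degree $k$ uses about $n^k$ distinct monomials at most, and Theorem~\ref{thm:main} matches this. Unlike the refutations obtained from resolution, however, it may repeat each monomial in about $n^k$ squares. We do not know whether a total of $n^{2k-O(1)}$ occurrences is ever necessary for a $3$-CNF formula.

\end{document}
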